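\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bH}{\mathbf H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\D}{\mathsf D}
\newcommand{\Ub}{\overline\Upsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A Short Proof of Uniqueness for Second Order Path-Dependent
Hamilton--Jacobi--Bellman Equations in Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of J.~Zhou's comparison theorem for second order path-dependent
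Hamilton--Jacobi--Bellman (PHJB) equations in Hilbert spaces, and of his characterization
of the value functional as the unique viscosity solution. We double the variables with a
penalty that is comparable to the supremum norm. Near any point, this penalty is majorized
by a function of the present state plus test functionals whose derivatives vanish. The
proof needs neither a large penalization parameter nor Lipschitz continuity of the sub-
and supersolution in the path.
\end{abstract}

\section{Introduction}

Fix $T>0$ and real separable Hilbert spaces $H$ and $\Xi$. Our starting point is the
controlled path-dependent stochastic evolution equation
\begin{equation}\label{state}
dX(s)=\big[AX(s)+F(X_s,u(s))\big]ds+G(X_s,u(s))\,dW(s),\quad s\in[t,T],
\qquad X_t=\gamma_t .
\end{equation}
The operator $A$ generates a contraction semigroup on $H$, and $W$ is a cylindrical Wiener
process on $\Xi$. The initial path $\gamma_t$ lies in $\Lambda_t=C([0,t];H)$, and $X_s$ is
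the restriction of $X$ to $[0,s]$. The control $u\in\mathcal U[t,T]$ takes values in a
metric space $U$. Its payoff is $J(\gamma_t,u)=Y(t)$, where $(Y,Z)$ solves the backward
stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y(s)=\phi(X_T)+\int_s^Tq(X_r,Y(r),Z(r),u(r))\,dr-\int_s^TZ(r)\,dW(r).
\end{equation}
The value functional $V(\gamma_t)=\sup_{u\in\mathcal U[t,T]}J(\gamma_t,u)$ formally solves
\begin{equation}\label{hjb}
\begin{cases}
\partial_tV+(A^*\partial_xV,\gamma_t(t))+\bH(\gamma_t,V,\partial_xV,\partial_{xx}V)=0,&t<T,\\
V(\gamma_T)=\phi(\gamma_T),
\end{cases}
\end{equation}
with derivatives in the sense of Dupire \cite{Du} and
\[
\bH(\gamma,r,p,S)=\sup_{u\in U}\Big[(p,F(\gamma,u))+\tfrac12\Tr\big(SGG^*(\gamma,u)\big)
+q(\gamma,r,G^*(\gamma,u)p,u)\Big].
\]
Zhou \cite[Theorems 6.2 and 6.3]{Z} obtained a comparison theorem for \eqref{hjb} and
identified $V$ as its unique viscosity solution, for coefficients that are Lipschitz in the
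supremum norm $\|\cdot\|_0$. Our purpose is to give a simpler proof, with the same
definition of solution.

For state-dependent second order equations in Hilbert spaces, comparison goes back to Lions
\cite{Li} and, with an unbounded operator and $B$-continuous data, to \'Swi\c{e}ch
\cite{Sw}; see also \cite{FGS}. For path-dependent equations, one line of work defines
tangency through expectations \cite{ETZ,CFGRT}. Another lifts the equation to a space of
processes and enlarges the class of test functionals \cite{ZTZ}. Both use notions of
solution different from the one considered here.

With pointwise tangency and finite dimensional $H$, uniqueness was studied in
\cite{CR,CGRR} by smooth approximation, and in \cite{Z23,TZ2} by doubling of variables. The
work closest to ours is \cite{Z} and its development by Tang and Zhou \cite{TZ1}. The
penalty in \cite{Z} is
\[
\beta\,\Upsilon(\gamma_t-\eta_t)+\beta^{1/3}|\gamma_t(t)-\eta_t(t)|^2,\qquad\beta\to\infty,
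\]
where $\Upsilon$ is a smooth substitute for $\|\cdot\|_0^6$. The second derivatives of the
first term do not cancel. They are controlled by convergence rates, which come from the
second term and the Lipschitz continuity of the two semisolutions. The proof also uses a
convexity inequality for $\Upsilon$, and three lemmas that make the parabolic theorem on
sums applicable. The three points below replace these arguments.

(a) We use the penalty
\[
\psi(\zeta_t)=\min_{m>0,\ m\ge\|\zeta_t\|_0}\Big\{m+\frac{|\zeta_t(t)|^6+\eps^6}{m^5}\Big\}.
\]
The optimal $m$ is always \emph{strictly} larger than $|\zeta_t(t)|$. Locally, the
constraint therefore involves only an interval $[0,t_0]$ with $t_0<t$. A supremum over such
an interval has zero Dupire derivatives. Thus only the present states remain coupled.

(b) Up to $\eps$, the functional $\psi$ is homogeneous of degree one, and every error term
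is bounded by a fixed multiple of the total penalization. One exponential weight absorbs
them all. No reduction to strict subsolutions, monotone Hamiltonians or short time
intervals is required.

(c) We treat rescaled time as one more coordinate. The maximum principle we need
(Lemma~\ref{mp}) then follows directly from the finite dimensional elliptic theorem on sums.

Several ingredients are borrowed. The functional $\Upsilon$, the forward-in-time form of the
Borwein--Preiss principle, the splitting at a midpoint transported by the semigroup, and the
prolongation of paths to compare different times come from \cite{Z,Z23}. Maximizing out all
but finitely many coordinates is the method of \cite{Li}, also used in \cite{Z}. Doubling
the time variable is classical. A different functional of degree one, with a time weight,
was used by Gomoyunov \cite{Go} for Lipschitz estimates in the first order case. The
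existence proof follows the usual route, as in \cite{Z}, and is included for completeness.
No result of \cite{Z} is assumed.

One point of the original statement needs care. The proofs in \cite{Z} tacitly use the
continuity of $\bH$, which does not follow from the hypotheses listed there when $U$ is not
compact. Without it, $V$ can fail to be a solution (Remark~\ref{example}). We assume it only
to show that $V$ is a subsolution. The comparison theorem, and the fact that no functional
in the uniqueness class other than $V$ can be a solution, are proved without it.

Section 2 contains the notation and the analytic tools. Sections 3 and 4 treat the state
equation and the dynamic programming principle (DPP), and Section 5 proves existence.
Section 6 proves uniqueness. The proof of the comparison theorem uses only Section 2 and
Definition~\ref{visc}.

\section{Preliminary work}

\subsection{Notation and hypotheses}

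Put $\Lambda^t=\bigcup_{s\in[t,T]}\Lambda_s$ and $\Lambda=\Lambda^0$, and let $\hat\Lambda$
be the corresponding space of c\`adl\`ag paths. For $t\le s$, the \emph{prolongation}
$\gamma_{t,s,A}$ equals $\gamma_t$ on $[0,t]$ and $e^{(r-t)A}\gamma_t(t)$ at $r\in[t,s]$.
The metric is
\[
d_\infty(\gamma_t,\eta_s)=s-t+\|\eta_s-\gamma_{t,s,A}\|_0\qquad(t\le s).
\]
Since the semigroup is contractive, $\gamma_s\mapsto(s,\gamma_{s,T,A})$ is an isometry of
$\Lambda^t$ onto a closed subset of $[0,T]\times\Lambda_T$. Hence $\Lambda^t$ is complete.

For a functional on $\hat\Lambda$, the derivatives $\partial_x$ and $\partial_{xx}$ are the
Fr\'echet derivatives with respect to the final value of the path. The derivative
$\partial_t$ is the right derivative along the constant extension of the path, defined at
$T$ by a left limit. We write $f\in C^{1,2}_p$ if $f:\Lambda\to\R$ has an extension to
$\hat\Lambda$ which, together with these three derivatives, is continuous and of polynomial
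growth. The space $\mathcal S(H)$ of bounded self-adjoint operators carries the operator
norm, and $L_2(\Xi,H)$ carries the Hilbert--Schmidt norm.

Fix an orthonormal basis $(e_i)$ of $H$ contained in $\mathcal D(A^*)$. Let $P_N$ be the
orthogonal projection onto $H_N=\operatorname{span}(e_1,\dots,e_N)$, and let $Q_N=I-P_N$.

The following hypothesis is in force throughout.

\begin{hyp}\label{hyp1}
$A$ generates a $C_0$ semigroup of contractions. The maps $F:\Lambda\times U\to H$,
$G:\Lambda\times U\to L_2(\Xi,H)$, $q:\Lambda\times\R\times\Xi\times U\to\R$ and
$\phi:\Lambda_T\to\R$ are continuous. There is $L>0$ such that, for each fixed $t$ and $u$,
they are $L$-Lipschitz in each of $\gamma_t\in\Lambda_t$, $y$ and $z$, and
\[
|F(\gamma_t,u)|\vee|G(\gamma_t,u)|\vee|q(\gamma_t,0,0,u)|\le L(1+\|\gamma_t\|_0).
\]
\end{hyp}

It follows that, with $C$ depending only on $L$,
\begin{equation}\label{Hlip}
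|\bH(\gamma,r,p,S)-\bH(\gamma,r',p',S')|
\le C\big(|r-r'|+(1+\|\gamma\|_0)|p-p'|+(1+\|\gamma\|_0^2)|S-S'|\big).
\end{equation}
As a supremum of continuous functions, $\bH$ is lower semicontinuous. It is continuous if
$U$ is compact, or if $F,G,q$ are continuous in the path uniformly in $u$ and in bounded
$(y,z)$.

\subsection{Test functionals}

The functional denoted by $\Upsilon^3$ in \cite{Z} is
\[
\Upsilon(\gamma_t)=\frac{(\|\gamma_t\|_0^6-|\gamma_t(t)|^6)^3}{\|\gamma_t\|_0^{12}}
+3|\gamma_t(t)|^6,\qquad\Upsilon(0)=0 .
\]
For $t\le s$ put $\Ub(\eta_t,\gamma_s)=\Upsilon(\gamma_s-\eta_{t,s,A})+(s-t)^2$.

\begin{lemma}\label{ups}
We have $\|\gamma_t\|_0^6\le\Upsilon(\gamma_t)\le3\|\gamma_t\|_0^6$ and
$\Upsilon(\gamma_{t,s,A})\le\Upsilon(\gamma_t)$. Moreover $\Upsilon\in C^{1,2}_p$ and
$\partial_t\Upsilon=0$. With $x=\gamma_t(t)$, the vector $\partial_x\Upsilon$ is a
nonnegative multiple of $x$, and $|\partial_x\Upsilon|\le18|x|^5$,
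$|\partial_{xx}\Upsilon|\le144|x|^4$.
\end{lemma}

\begin{proof}
Let $r=|x|^6/\|\gamma_t\|_0^6\in[0,1]$, with $r=0$ for the zero path. Then
$\Upsilon=\|\gamma_t\|_0^6(1+3r^2-r^3)$, and the last factor increases from $1$ to $3$.
Prolongation preserves the norm and does not increase $r$. This gives the first sentence.

With $\mu=\sup_{\sigma<t}|\gamma_t(\sigma)|^6$ we have
$\Upsilon=\mu^{-2}(\mu-|x|^6)_+^3+3|x|^6$, the first term being absent if $t=0$ or $\mu=0$.
This is a $C^2$ function of $x$, and
\[
\partial_x\Upsilon=18r(2-r)|x|^4x,\qquad
\partial_{xx}\Upsilon=18r(2-r)\big(|x|^4I+4|x|^2x\otimes x\big)+216r(1-r)|x|^2x\otimes x .
\]
These expressions are continuous, because $x$ and $\|\gamma_t\|_0$ are. Constant extension
does not change $\Upsilon$.
\end{proof}

Let $\Phi$ be the set of $\varphi\in C^{1,2}_p$ for which $A^*\partial_x\varphi$ is defined,
continuous and of polynomial growth on $\Lambda$. Let $\mathcal G_t$ be the set of
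functionals on $\Lambda^t$ of the form
\[
g(\gamma_s)=h(s)\Upsilon(\gamma_s)+\sum_{j\ge0}\Big[\delta_j\Ub(\eta^j_{t_j},\gamma_s)
+\delta'_j\big|\gamma_s(s)-e^{(s-t_j)A}\eta^j_{t_j}(t_j)\big|^6\Big].
\]
Here $0\le h\in C^1[0,T]$, the weights $\delta_j,\delta_j'\ge0$ are summable, $t_j\le t$,
and the centres $\eta^j_{t_j}$ are uniformly bounded. A \emph{test functional} on
$\Lambda^t$ is a sum $\chi=\varphi+g$ with $\varphi\in\Phi$ and $g\in\mathcal G_t$, given
together with such a representation. Its \emph{jet} is the continuous map
\[
\D\chi(\gamma_s)=\Big(\partial_t\varphi+(A^*\partial_x\varphi,\gamma_s(s))
+h'(s)\Upsilon(\gamma_s)+2\sum_j\delta_j(s-t_j),\ \ \partial_x\chi,\ \ \partial_{xx}\chi\Big).
\]
The norm of a jet is the sum of the norms of its components. We denote by
$\cJ w(\gamma_t)$ the set of jets $\D\chi(\gamma_t)$ of test functionals $\chi$ on
$\Lambda^t$ such that $w-\chi$ attains its maximum over $\Lambda^t$ at $\gamma_t$. Test
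functionals can be added and restricted to later times. Hence, for $\chi$ on $\Lambda^t$ and
$s\ge t$,
\begin{equation}\label{add}
\cJ(w-\chi)(\gamma_s)+\D\chi(\gamma_s)\subset\cJ w(\gamma_s).
\end{equation}

We shall use two kinds of elements of $\Phi$, restricted to $\Lambda^t$. Let
$\xi\in\Lambda_t$.

\smallskip
(E1) For $0\le t_0<t$, the functional
$\rho(\gamma_s)=\max_{r\le t_0}|\gamma_s(r)-\xi(r)|$ is a test functional on $\Lambda^t$
with $\D\rho=0$. To extend it to an element of $\Phi$, multiply it by a smooth function of
$s$ that vanishes near $[0,t_0]$ and equals $1$ on $[t,T]$.

\smallskip
(E2) Put $z(\gamma_s)=\gamma_s(s)-e^{(s-t)A}\xi(t)$. Let $f\in C^2(\R\times H_N)$ have
polynomial growth, together with its derivatives. Then $f(s,P_Nz)$ is a test functional on
$\Lambda^t$ with jet
\[
\big(f_s+(A^*\nabla_xf,z),\ \nabla_xf,\ \nabla^2_xf\big),
\]
where operators on $H_N$ are extended by zero on $H_N^\perp$. Indeed,
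$\frac d{ds}(e_i,e^{sA}x)=(A^*e_i,e^{sA}x)$, so the curve $P_Ne^{(s-t)A}\xi(t)$ has a $C^1$
extension to $[0,T]$. The same identity shows that prolonging a path from $s$ to $s'$
changes $P_Nz$ by at most $C_N|z|(s'-s)$.

\subsection{Borwein--Preiss principle and theorem on sums}

The next lemma is the variant of \cite[Theorem 2.5.2]{BZ} used in \cite{Z,Z23}.

\begin{lemma}\label{bp}
Let $E$ be either $\Lambda^t$ or the set of pairs in $\Lambda^t$ with a common final time.
Let $f:E\to\R$ be continuous and bounded above, and let $\delta>0$. There exist
$\xi=(\xi^i)\in E$, with final time $\hat t$, and $g_i\in\mathcal G_{\hat t}$ such that
\[
f(\xi)\ge\sup f-\delta,\qquad|\D g_i(\xi^i)|\le\delta,
\]
and $\xi$ maximizes $f(\gamma)-\sum_ig_i(\gamma^i)$ among the $\gamma\in E$ with final time
at least $\hat t$.
\end{lemma}

\begin{proof}
Write $\tau(x)$ for the final time of $x\in E$, and sum $\Ub$ over components. Take
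$0<\kappa<\delta\wedge1$ and $x_0$ with $f(x_0)\ge\sup f-\kappa$. Given $x_0,\dots,x_j$,
define on $E_j=\{\tau\ge\tau(x_j)\}$
\[
f_j=f-\sum_{l\le j}2^{-l}\Ub(x_l,\cdot),\qquad C_j=\{x\in E_j:f_j(x)\ge f_j(x_j)\},
\]
and choose $x_{j+1}\in C_j$ with $f_j(x_{j+1})\ge\sup_{E_j}f_j-4^{-j-1}\kappa$. Since
$f_{j+1}(x_{j+1})=f_j(x_{j+1})$, the closed sets $C_j$ decrease, and
$\Ub(x_j,\cdot)\le2^{-j}\kappa$ on $C_j$. By completeness they shrink to a point $\xi$, and
$f(\xi)\ge f(x_0)$. If $\tau(x)\ge\tau(\xi)$, then
$f_j(x)\le f_{j+1}(\xi)+4^{-j-1}\kappa$. Letting $j\to\infty$ gives the maximum property
with $g_i=\sum_j2^{-j}\Ub(x^i_j,\cdot)$. By Lemma~\ref{ups},
$|\D g_i(\xi^i)|\le C\sqrt\kappa$, which is at most $\delta$ for small $\kappa$.
\end{proof}

The only result on viscosity solutions that we quote is the finite dimensional theorem on
sums \cite[Theorem 3.2 and (3.10)]{CIL}.

\begin{lemma}\label{sums}
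Let $\mathcal O\subset\R^d$ be closed, let $v_1,v_2:\mathcal O\to\R$ be upper semicontinuous
and bounded above, and let $\alpha>0$. Suppose that
$v_1(y_1)+v_2(y_2)-\frac\alpha2|y_1-y_2|^2$ attains its maximum at $(\hat y_1,\hat y_2)$.
Then there are symmetric matrices $S_1,S_2$ with
\begin{equation}\label{matrix}
|S_i|\le3\alpha,\qquad(S_1x,x)+(S_2y,y)\le3\alpha|x-y|^2\quad\text{for all }x,y,
\end{equation}
and functions $f_i^k\in C^2_b(\R^d)$ such that $v_i-f_i^k$ has a unique maximum point
$y_i^k$ in $\mathcal O$ and
\[
\big(y_i^k,\ v_i(y_i^k),\ \nabla f_i^k(y_i^k),\ \nabla^2f_i^k(y_i^k)\big)\longrightarrow
\big(\hat y_i,\ v_i(\hat y_i),\ \pm\alpha(\hat y_1-\hat y_2),\ S_i\big).
\]
Here and below the sign is $+$ for $i=1$ and $-$ for $i=2$.
\end{lemma}

We have expressed the closed superjets of \cite{CIL} through test functions. A local test
function is made strict by adding a quartic term, and global by gluing it to a large
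constant.

\section{The state equation and an It\^o inequality}

Let $\mathcal F^t_s$ be the augmented $\sigma$-field generated by the increments of $W$ on
$[t,s]$. The set $\mathcal U[t,T]$ consists of the $(\mathcal F^t_s)$-progressively
measurable $U$-valued processes. As usual, measurable maps into $U$ are understood to have
separable range.

We use two standard facts about stochastic convolutions. First, for $p\ge2$,
\[
\E\sup_{r\in[t,s]}\Big|\int_t^re^{(r-\sigma)A}\varpi\,dW\Big|^p
\le C_p\,\E\Big(\int_t^s|\varpi|^2d\sigma\Big)^{p/2};
\]
see \cite{HS}. Second, let $A_n=nA(n-A)^{-1}$. If $p>2$ and $\E\int|\varpi|^p<\infty$, then
the convolutions formed with $A_n$ converge to the one formed with $A$, uniformly in time
in $L^p$ \cite[Proposition 7.3]{DZ}.

By the first fact, Picard iteration and Gronwall's lemma, \eqref{state} has a unique mild
solution, also for a random initial path. It is Lipschitz in the initial path in $L^2$,
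uniformly in $u$, and
\begin{equation}\label{est}
\E\|X_T\|_0^p\le C_p(1+\|\gamma_t\|_0^p),\qquad
\E\|X_s-\gamma_{t,s,A}\|_0^2\le C(1+\|\gamma_t\|_0^2)(s-t).
\end{equation}

A BSDE with a Lipschitz driver and square integrable data has a unique square integrable
solution, which is Lipschitz in the data in $L^2$ \cite[Proposition 4.3]{FT}. For
$\zeta\in L^2(\mathcal F^t_s)$, let $\mathcal E^u_{t,s}[\zeta]\in\R$ be the value at $t$ of
the solution of \eqref{bsde} on $[t,s]$ with terminal value $\zeta$. Let
$d\tilde Y=\beta\,dr+\tilde Z\,dW$ be a square integrable $(\mathcal F^t_r)$-It\^o process.
Linearizing $q$ in $(y,z)$ and applying the product rule, as in \cite{EPQ}, gives
\begin{equation}\label{lin}
\mathcal E^u_{t,s}[\zeta]-\tilde Y(t)=\E\Big[\Gamma(s)(\zeta-\tilde Y(s))
+\int_t^s\Gamma\big(\beta+q(X_r,\tilde Y,\tilde Z,u)\big)dr\Big].
\end{equation}
Here $d\Gamma=\Gamma(b_1dr+b_2dW)$, $\Gamma(t)=1$ and $|b_1|,|b_2|\le L$. In particular
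$\Gamma>0$, and $\mathcal E^u_{t,s}$ is monotone and Lipschitz on $L^2$, uniformly in $u$.

\begin{lemma}\label{ito}
Let $X$ solve \eqref{state}, let $\chi$ be a test functional on $\Lambda^t$, and put
$(a,p,S)(r)=\D\chi(X_r)$. With $F$ and $G$ evaluated at $(X_r,u(r))$,
\begin{equation}\label{itoineq}
\chi(X_s)\le\chi(\gamma_t)+\int_t^s\big[a+(p,F)+\tfrac12\Tr(SGG^*)\big]dr+\int_t^s(p,G\,dW).
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in C^{1,2}_p$. Let $\bar X$ be a continuous process, deterministic on $[0,t]$, with
$d\bar X=\vartheta\,dr+\varpi\,dW$ afterwards. We first recall the argument of \cite{Du,CF}
for the formula
\begin{equation}\label{fito}
df(\bar X_r)=\big[\partial_tf+\tfrac12\Tr(\partial_{xx}f\,\varpi\varpi^*)\big]dr
+(\partial_xf,d\bar X(r)).
\end{equation}
Take a partition $(t_j)$ of $[t,s]$. For $r\in[t_j,t_{j+1}]$, let $\omega^{j,r}$ be the path
on $[0,t_j]$ that equals $\bar X$ on $[0,t)$, $\bar X(t_{l+1})$ on $[t_l,t_{l+1})$ for
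$l<j$, and $\bar X(r)$ at $t_j$. The ordinary It\^o formula applies to
$r\mapsto f(\omega^{j,r})$. The path $\omega^{j+1,t_{j+1}}$ is the constant extension of
$\omega^{j,t_{j+1}}$, so the increment of $f$ between these two is an integral of
$\partial_tf$. Sum over $j$ and let the mesh tend to zero. The paths occurring at time $r$
converge to $\bar X_r$ and have norm at most $\|\bar X_s\|_0$. Dominated convergence, for
ordinary and stochastic integrals, gives \eqref{fito}.

Now let $dX^n=(A_nX^n+F)dr+G\,dW$ with $X^n_t=\gamma_t$, where $F$ and $G$ are still
evaluated along $X$. Then $X^n\to X$ uniformly, in every $L^p$. In \eqref{fito} for
$\varphi(X^n_r)$, the term containing $A_n$ is
$(A^*\partial_x\varphi,n(n-A)^{-1}X^n(r))$, which converges to
$(A^*\partial_x\varphi,X(r))$. So \eqref{itoineq} holds for $\varphi$, with equality.

For a summand of $g$, prolong its centre by $A$ up to time $t$ and by $A_n$ afterwards, and
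call the result $\eta^n$. For $h\Upsilon$ take $\eta^n=0$. Apply \eqref{fito} to
$\bar X=X^n-\eta^n$. By Lemma~\ref{ups}, the term containing $A_n$ is a nonnegative multiple
of $(A_n\bar X(r),\bar X(r))\le0$. Discard it, let $n\to\infty$, and add up the summands.
\end{proof}

\section{A DPP for the control problem}

The following form of the DPP goes back to Peng \cite{Pe}.

\begin{theorem}\label{dpp}
For $t\le s\le T$ and $\gamma_t,\eta_t\in\Lambda_t$,
\begin{equation}\label{dppeq}
V(\gamma_t)=\sup_{u\in\mathcal U[t,T]}\mathcal E^u_{t,s}[V(X_s)].
\end{equation}
Moreover $|V(\gamma_t)|\le C(1+\|\gamma_t\|_0)$ and
\[
|V(\gamma_{t,s,A})-V(\eta_t)|\le C(1+\|\gamma_t\|_0)\sqrt{s-t}+C\|\gamma_t-\eta_t\|_0 .
\]
In particular $V$ is continuous.
\end{theorem}

\begin{proof}
By the stability estimates of Section 3, $J(\cdot,u)$ is Lipschitz on $\Lambda_t$ and has
linear growth, uniformly in $t$ and $u$. The same then holds for $V$. These estimates and
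dominated convergence also show that $J(\gamma_t,\cdot)$ is continuous for convergence in
measure. In that topology, adapted step controls with finitely many values are dense.

Call $u$ \emph{split} if $u=\sum_k1_{B_k}u_k$ on $(s,T]$, for a countable
$\mathcal F^t_s$-partition $(B_k)$ and controls $u_k\in\mathcal U[s,T]$. Split controls are
dense too, because $\mathcal F^t_r=\mathcal F^t_s\vee\mathcal F^s_r$ for $r\ge s$. Start
\eqref{state}--\eqref{bsde} at time $s$ with a split control and a square integrable
$\mathcal F^t_s$-measurable path $\zeta$. Then $Y(s)=\sum_k1_{B_k}J(\zeta,u_k)$. This follows
from uniqueness when $\zeta$ is countably valued, and from stability in general. Therefore
\[
J(\gamma_t,u)=\mathcal E^u_{t,s}\Big[\sum_k1_{B_k}J(X_s,u_k)\Big].
\]
Monotonicity and density give ``$\le$'' in \eqref{dppeq}.

Conversely, fix $u$ on $[t,s]$ and partition $\Lambda_s$ into countably many Borel sets
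$D_k$ of diameter at most $\delta$. Let $u_k$ be $\delta$-optimal at some point of $D_k$,
and let $B_k=\{X_s\in D_k\}$. The sum above is then at least $V(X_s)-C\delta$, which gives
``$\ge$''.

Finally, \eqref{lin} with $\tilde Y\equiv V(\gamma_{t,s,A})$ and \eqref{est} give
\[
\big|\mathcal E^u_{t,s}[V(X_s)]-V(\gamma_{t,s,A})\big|\le C(1+\|\gamma_t\|_0)\sqrt{s-t}.
\]
Together with \eqref{dppeq}, this proves the last estimate.
\end{proof}

\section{Viscosity solutions: Existence theorem}

Since constants belong to $\Phi$, the following is \cite[Definition 5.2]{Z} written with
jets.

\begin{definition}\label{visc}
A continuous $w:\Lambda\to\R$ is a \emph{viscosity subsolution} of \eqref{hjb} if
$w\le\phi$ on $\Lambda_T$ and
\[
a+\bH(\gamma_t,w(\gamma_t),p,S)\ge0\qquad\text{for }t<T,\ (a,p,S)\in\cJ w(\gamma_t).
\]
It is a \emph{viscosity supersolution} if $w\ge\phi$ on $\Lambda_T$ and
\[
-a+\bH(\gamma_t,w(\gamma_t),-p,-S)\le0\qquad\text{for }t<T,\ (a,p,S)\in\cJ(-w)(\gamma_t).
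\]
It is a \emph{viscosity solution} if it has both properties.
\end{definition}

\begin{theorem}\label{exist}
$V$ is a viscosity supersolution of \eqref{hjb}. If $\bH$ is continuous, then $V$ is a
viscosity solution.
\end{theorem}

\begin{proof}
Clearly $V=\phi$ on $\Lambda_T$. Let $t<T$. Suppose that $\bH$ is continuous and that
$V-\chi$ attains the maximum $0$ over $\Lambda^t$ at $\gamma_t$. Let $\tilde Y(s)$ be the
right side of \eqref{itoineq}. Then $V(X_s)\le\tilde Y(s)$, and \eqref{dppeq} and
\eqref{lin} give
\[
0\le\sup_u\frac1{s-t}\,\E\int_t^s\Gamma(r)\big[a(r)+\bH(X_r,\tilde Y(r),p(r),S(r))\big]dr .
\]
As $r\downarrow t$, the triple $(X_r,\tilde Y(r),\Gamma(r))$ tends to
$(\gamma_t,V(\gamma_t),1)$ in probability, with bounded moments of every order, uniformly in
$u$ and $s$. Letting $s\downarrow t$ gives the subsolution inequality.

Now let $\bH$ be arbitrary, and suppose that $-V-\chi$ attains the maximum $0$ over
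$\Lambda^t$ at $\gamma_t$. Take a constant control $u$, and let $-\tilde Y(s)$ be the right
side of \eqref{itoineq}. Then $V(X_s)\ge\tilde Y(s)$, so
\[
0\ge\E\int_t^s\Gamma(r)\big[-a(r)+\bH^u(X_r,\tilde Y(r),-p(r),-S(r))\big]dr,
\]
where $\bH^u$ is the continuous expression under the supremum in $\bH$. Divide by $s-t$, let
$s\downarrow t$, and take the supremum over $u\in U$.
\end{proof}

\begin{remark}\label{example}
The continuity of $\bH$ cannot be omitted. Let $U=\{1,2,\dots\}$, $F=0$, $G=0$, $\phi=0$ and
$q(\gamma_t,y,z,u)=\min(1,ut)$. Hypothesis~\ref{hyp1} and Hypothesis~\ref{hyp2} below hold,
and $V(\gamma_t)=T-t$. At $t=0$ we have $\bH=0$ and $\partial_tV=-1$, so $V$ is not a
subsolution. In the state-dependent paper \cite{TZ3}, continuity uniform in $u$ is assumed
explicitly.
\end{remark}

\section{Viscosity solutions: Uniqueness theorem}

As in \cite{Z}, we now add the following hypothesis.

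\begin{hyp}\label{hyp2}
For all $t<T$ and $\gamma_t\in\Lambda_t$, we have $\sup_{u\in U}|Q_NG(\gamma_t,u)|\to0$ as
$N\to\infty$.
\end{hyp}

We consider functionals $w$ that satisfy, for some $L'$,
\begin{equation}\label{class}
|w(\gamma_t)|\le L'(1+\|\gamma_t\|_0),\qquad
|w(\gamma_{t,s,A})-w(\gamma_t)|\le L'(1+\|\gamma_t\|_0)\sqrt{s-t}.
\end{equation}
This class contains the one in \cite{Z}, where Lipschitz continuity in the path is also
required.

\begin{theorem}\label{comp}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}. Let $W_1$ be a viscosity subsolution and $W_2$
a viscosity supersolution of \eqref{hjb}, both satisfying \eqref{class}. Then $W_1\le W_2$.
More precisely, there is $K$ depending only on $L$ such that
\[
W_1(\gamma_t)-W_2(\eta_t)\le2Le^{K(T-t)}\|\gamma_t-\eta_t\|_0 .
\]
\end{theorem}

\begin{theorem}\label{main}
Under the same assumptions, $W_1\le V\le W_2$. Hence every viscosity solution satisfying
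\eqref{class} equals $V$. If $\bH$ is continuous, then $V$ is the unique such solution.
\end{theorem}

\begin{proof}
Theorems \ref{dpp}, \ref{exist} and \ref{comp} give $W_1\le V$. For a finite set
$U'\subset U$, let $V'$ be the value functional with control set $U'$. Its Hamiltonian is
continuous and at most $\bH$. So $V'$ is a subsolution of \eqref{hjb}, and $V'\le W_2$.
Controls with finitely many values are dense, so $V=\sup_{U'}V'\le W_2$. The last assertion
follows from Theorem~\ref{exist}.
\end{proof}

The proof of Theorem~\ref{comp} uses one lemma, which is proved at the end of the section.
Given $\xi^1,\xi^2\in\Lambda_t$, we write $z_i(\gamma_s)=\gamma_s(s)-e^{(s-t)A}\xi^i(t)$.

\begin{lemma}\label{mp}
Let $t<T$, $\xi^1,\xi^2\in\Lambda_t$, $\alpha>0$ and $N\ge1$. Let $w_1,w_2:\Lambda^t\to\R$
be continuous and bounded above. Suppose that on each bounded set, for some constant $C$,
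\begin{equation}\label{flow}
w_i(\gamma_{s,s',A})\ge w_i(\gamma_s)-C\sqrt{s'-s}.
\end{equation}
Suppose also that
\[
\Delta(\gamma^1,\gamma^2)=w_1(\gamma^1)+w_2(\gamma^2)
-\tfrac\alpha2\big|P_N\big(z_1(\gamma^1)-z_2(\gamma^2)\big)\big|^2
\]
has a local maximum at $(\xi^1,\xi^2)$ among pairs in $\Lambda^t$ with a common final time.
Then there are finite rank $S_1,S_2\in\mathcal S(H)$ satisfying \eqref{matrix}, paths
$\gamma^{i,n}\to\xi^i$ in $\Lambda^t$, and jets
$(a_i^n,p_i^n,S_i^n)\in\cJ w_i(\gamma^{i,n})$ such that
\[
a_1^n+a_2^n\to0,\qquad p_i^n\to0,\qquad S_i^n\to S_i .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{comp}]
Steps 1--4 prove the theorem when $\bH$ is continuous, and Step 5 removes that restriction.
The letter $C$ denotes constants depending only on $L$. The number $K>2$ is fixed in Step 4.

\medskip\noindent
\emph{Step 1. The auxiliary functional.}
Fix $\eps\in(0,1]$ and let $\psi$ be as in the introduction. For $\zeta\in\Lambda_s$, the
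minimum defining $\psi(\zeta)$ is attained at
\[
m(\zeta)=\max\big\{\|\zeta\|_0,\ (5|\zeta(s)|^6+5\eps^6)^{1/6}\big\}.
\]
Hence $\psi$ is continuous, and
\begin{equation}\label{psi}
|\zeta(s)|\vee\eps<m(\zeta),\qquad
\|\zeta\|_0\le m(\zeta)\le\psi(\zeta)\le\tfrac65m(\zeta)\le2(\|\zeta\|_0+\eps).
\end{equation}
For $\gamma,\eta\in\Lambda_s$ put
\begin{align*}
\Pi(\gamma,\eta)&=c+L\psi(\gamma-\eta)+\eps\big(1+\Upsilon(\gamma)+\Upsilon(\eta)\big),\\
\Psi(\gamma,\eta)&=W_1(\gamma)-W_2(\eta)-e^{K(T-s)}\Pi(\gamma,\eta).
\end{align*}
Here $c\in\R$ is chosen so that $\sup e^{-K(T-s)}\Psi=0$, which is possible by linear
growth. Then $\sup\Psi=0$. If $c\le0$ for every $\eps$, the theorem follows on letting
$\eps\to0$ in $\Psi\le0$. So suppose that $c>0$.

Apply Lemma~\ref{bp} to $\Psi$ with $\delta=\eps/2$. It gives $\xi^1,\xi^2\in\Lambda_t$ and
$g_1,g_2\in\mathcal G_t$. By the terminal conditions, $\Psi\le-\eps$ at time $T$, so $t<T$.
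Put
\[
b=e^{K(T-t)},\qquad\Theta=b\,\Pi(\xi^1,\xi^2)\ge\eps,\qquad\zeta=\xi^1-\xi^2,\qquad m=m(\zeta).
\]
From $-\eps/2\le\Psi(\xi^1,\xi^2)\le0$ we get, with room to spare,
\begin{equation}\label{gap}
\eps\big(\|\xi^1\|_0^6+\|\xi^2\|_0^6\big)\le W_1(\xi^1)-W_2(\xi^2)\le2\Theta .
\end{equation}

In Steps 2 and 3, $(\gamma^1,\gamma^2)$ is a pair with common final time $s\ge t$ that is
close enough to $(\xi^1,\xi^2)$. We write $x_i=\gamma^i(s)$ and $z_i=z_i(\gamma^i)$.

\medskip\noindent
\emph{Step 2. Decoupling the past.}
Since $|\zeta(t)|<m$, there is $t_0<t$ such that $|\zeta|<m$ on $[t_0,t]$. Let
$\rho_i(\gamma)=\max_{r\le t_0}|\gamma(r)-\xi^i(r)|$. (If $t=0$, take $t_0=0$ and
$\rho_i=0$.) By closeness and contractivity, $|\gamma^1-\gamma^2|<m$ on $[t_0,s]$. Therefore
\[
\|\gamma^1-\gamma^2\|_0\le m+\rho_1(\gamma^1)+\rho_2(\gamma^2).
\]
The right side is thus admissible in the minimum defining $\psi(\gamma^1-\gamma^2)$, and
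\begin{equation}\label{key}
\psi(\gamma^1-\gamma^2)\le m+\rho_1(\gamma^1)+\rho_2(\gamma^2)+\frac{|x_1-x_2|^6+\eps^6}{m^5}.
\end{equation}
Since $\Pi$ is continuous and positive, we also have
\begin{equation}\label{time}
e^{K(T-s)}\Pi(\gamma^1,\gamma^2)\le b\,\Pi(\gamma^1,\gamma^2)-\tfrac K2\Theta(s-t).
\end{equation}

\medskip\noindent
\emph{Step 3. Decoupling all but finitely many coordinates.}
Put
\[
k(x)=bLm^{-5}|x|^6,\qquad p=\nabla k(\zeta(t)),\qquad M=\nabla^2k(\zeta(t)),\qquad
\alpha=30bL/m .
\]
Then $|p|\le6bL$ and $0\le M\le\alpha I$. We choose $\theta\in(0,1)$ and $N$ so that
$B=\theta P_NMP_N$ satisfies
\begin{equation}\label{B}
B\le\nabla^2k(x)\ \text{ for $x$ near }\zeta(t),\qquad
\sup_{u}\Tr\big((M-B)GG^*(\xi^i,u)\big)\le\eps\quad(i=1,2).
\end{equation}
If $\zeta(t)=0$, then $M=B=0$ and any choice works. Otherwise $M=\mu I+M_1$ with $\mu>0$ and
$M_1\ge0$ of rank one, and
\[
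M-B=(1-\theta)M+\theta\mu Q_N+\theta(M_1-P_NM_1P_N).
\]
The last term tends to $0$ in norm. Take $\theta$ close to $1$ and then $N$ large. The trace
bound follows from Hypothesis~\ref{hyp2}, and $M-B\ge\frac12(1-\theta)\mu I$ gives the first
condition.

The identity
\[
\tfrac12\big(|x+d|^6+|x-d|^6\big)=(|x|^2+|d|^2)^3+12(|x|^2+|d|^2)(x,d)^2
\]
shows that $k(x)\le\frac12k(x+d)+\frac12k(x-d)-\frac12(\nabla^2k(x)d,d)$. We apply this with
$x=x_1-x_2$ and $d=z_1+z_2=x_1+x_2-2\bar x(s)$, where
$\bar x(s)=\frac12e^{(s-t)A}(\xi^1(t)+\xi^2(t))$. By \eqref{B}, the parallelogram law for
$B$, and $B\le\alpha P_N$,
\begin{equation}\label{split}
k(x_1-x_2)\le\sum_{i=1}^2\big[32k(x_i-\bar x(s))-(Bz_i,z_i)\big]
+\tfrac\alpha2|P_N(z_1-z_2)|^2 .
\end{equation}

\medskip\noindent
\emph{Step 4. The contradiction.}
By (E1) and (E2),
\[
\chi_i(\gamma_s)=(g_i+b\eps\Upsilon+bL\rho_i)(\gamma_s)+32k\big(\gamma_s(s)-\bar x(s)\big)
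-\big(Bz_i(\gamma_s),z_i(\gamma_s)\big)-\tfrac K4\Theta s
\]
is a test functional on $\Lambda^t$. Put $w_1=W_1-\chi_1$ and $w_2=-W_2-\chi_2$. These are
bounded above because of the term $b\eps\Upsilon$. They satisfy \eqref{flow} by
\eqref{class}, Lemma~\ref{ups}, contractivity and (E2). The inequalities \eqref{key},
\eqref{time} and \eqref{split} are equalities at $(\xi^1,\xi^2)$, where $\Psi-g_1-g_2$ is
maximal. So $\Delta$ has a local maximum there.

Lemma~\ref{mp} and \eqref{add} now give $S_1,S_2$ satisfying \eqref{matrix}, paths
$\gamma^{i,n}\to\xi^i$, and jets $(a_i^n,p_i^n,S_i^n)\in\cJ(\pm W_i)(\gamma^{i,n})$ with
\[
\lim(a_1^n+a_2^n)\le\eps-\tfrac K2\Theta,\qquad p_i^n\to\pm p+p_i',\qquad
S_i^n\to S_i+2(M-B)+S_i'.
\]
Here $p_i'$ and $S_i'$ are the vertical derivatives of $g_i+b\eps\Upsilon$ at $\xi^i$. For
large $n$, Definition~\ref{visc} gives
\begin{equation}\label{ineq}
-(a_1^n+a_2^n)\le\bH\big(\gamma^{1,n},W_1(\gamma^{1,n}),p_1^n,S_1^n\big)
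-\bH\big(\gamma^{2,n},W_2(\gamma^{2,n}),-p_2^n,-S_2^n\big).
\end{equation}
Let $n\to\infty$ and simplify the right side as follows.
\begin{itemize}
\item Deleting $p_i'$ and $S_i'$ costs at most $Cb\eps(1+\|\xi^i\|_0^6)\le C\Theta$, by
\eqref{Hlip} and Lemma~\ref{ups}.
\item Deleting the two terms $2(M-B)$ costs at most $2\eps\le2\Theta$, by \eqref{B}.
\item Replacing $W_1(\xi^1)$ by $r=W_2(\xi^2)$ costs at most $C\Theta$, by \eqref{gap}.
\end{itemize}
With $G_i=G(\xi^i,u)$, inequality \eqref{matrix} gives
$\sum_i\Tr(S_iG_iG_i^*)\le3\alpha|G_1-G_2|^2$. Since $\|\zeta\|_0\le m\le\psi(\zeta)$, what
remains is
\begin{align*}
\bH(\xi^1,r,p,S_1)-\bH(\xi^2,r,p,-S_2)
&\le L\|\zeta\|_0+(L+L^2)|p|\,\|\zeta\|_0+\tfrac32\alpha L^2\|\zeta\|_0^2\\
&\le CbLm\le C\Theta .
\end{align*}
Altogether $\frac K2\Theta\le C_0\Theta$, where $C_0$ depends only on $L$. As $\Theta>0$,
this is false for $K=2C_0+3$.

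\medskip\noindent
\emph{Step 5. Discontinuous Hamiltonians.}
We discard a small set of times, as in the Scorza-Dragoni theorem, and compensate by an
integral in time, a device familiar from \cite{Is}.

The paths $\xi^i$ are bounded by \eqref{gap} and \eqref{class}, and $\alpha\le30bL/\eps$.
Hence there is $R>0$, depending only on $\eps,L,L',T$, such that the right side of
\eqref{ineq} is at most $R$ for large $n$.

Let $\mathcal S_0\subset\mathcal S(H)$ be the separable space of operators that are a
multiple of $I$ plus a compact operator. For
$y=(\omega,r,p,S)\in\Lambda_T\times\R\times H\times\mathcal S_0$, the quantity
$\bH(\omega|_{[0,s]},r,p,S)$ is Borel in $s$, and locally Lipschitz in $y$ uniformly in $s$.
Apply Lusin's theorem to a countable dense set of $y$. We obtain a relatively open set
$O\subset[0,T]$ of measure $|O|\le\eps/R$ such that the restriction of $\bH$ to final times
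outside $O$ and to $S\in\mathcal S_0$ is continuous.

Put $\tilde W_1(\gamma_s)=W_1(\gamma_s)-R\,|O\cap[s,T]|$, so that
$0\le W_1-\tilde W_1\le\eps$. We claim that
\begin{equation}\label{lusin}
a+\bH(\gamma_\tau,W_1(\gamma_\tau),p,S)\ge R\,1_O(\tau)\qquad
\text{for }\tau<T,\ (a,p,S)\in\cJ\tilde W_1(\gamma_\tau).
\end{equation}
Indeed, choose a continuous $\lambda$ with $0\le\lambda\le1_O$ and
$\lambda(\tau)=1_O(\tau)$. If $\tilde W_1-\chi$ attains its maximum over $\Lambda^\tau$ at
$\gamma_\tau$, then so does $W_1-\chi+R\int_\tau^s\lambda$. The subsolution property of $W_1$
gives \eqref{lusin}.

Repeat Steps 1--4 with $\tilde W_1$ in the definitions of $\Psi$ and $w_1$. The bounds
\eqref{gap} still hold for $W_1$, because $\eps\le\Theta$. By \eqref{lusin}, inequality
\eqref{ineq} holds with $R\,1_O(t_n)$ added on the left, where $t_n$ is the final time of
$\gamma^{1,n}$. For large $n$ we have $-(a_1^n+a_2^n)>0$, so $t_n\notin O$, and hence
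$t\notin O$. Also $\lim S_1^n\in\mathcal S_0$. By \eqref{Hlip} we can therefore pass to the
limit in the first Hamiltonian in \eqref{ineq}. For the second, lower semicontinuity is
enough. We reach the same contradiction, so $c\le0$. Letting $\eps\to0$ completes the proof.
\end{proof}

It remains to prove the maximum principle.

\begin{proof}[Proof of Lemma~\ref{mp}]
We may assume $w_i(\xi^i)=0$. Let $D_i=\Ub(\xi^i,\cdot)$. The jet of $D_i$ vanishes at
$\xi^i$. So by \eqref{add} it is enough to prove the lemma for $w_i-\kappa D_i$, where
$\kappa\ge1$, and these functionals satisfy the same hypotheses. As $\Delta$ is bounded
above, a large $\kappa$ lets us assume that
\begin{equation}\label{strict}
w_i\le C-D_i,\qquad\Delta\le-D_1-D_2\ \text{ on all pairs with a common final time}.
\end{equation}

For $n\ge1$, define surjections $\pi_i:\Lambda^t\to\mathcal O=[nt,nT]\times H_N$ by
$\pi_i(\gamma_s)=(ns,P_Nz_i(\gamma_s))$. On all of $\Lambda^t\times\Lambda^t$ put
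\[
\Delta_n(\gamma^1,\gamma^2)=w_1(\gamma^1)+w_2(\gamma^2)
-\tfrac\alpha2|\pi_1(\gamma^1)-\pi_2(\gamma^2)|^2 .
\]
We claim that
\begin{equation}\label{conv}
\Delta_n(\gamma^{1,n},\gamma^{2,n})\ge-1/n\ \text{ for all }n\quad\Longrightarrow\quad
\gamma^{i,n}\to\xi^i .
\end{equation}
Indeed, by \eqref{strict} such paths are bounded, and their final times differ by $O(1/n)$.
Prolong the shorter one to the final time of the longer. By \eqref{flow} and (E2), the new
pair satisfies $\Delta\ge-O(n^{-1/2})$. By \eqref{strict} it converges to $(\xi^1,\xi^2)$.
Undoing the prolongation does not increase the distance to $\xi^i$. This proves
\eqref{conv}.

Now fix $n$, and define on $\mathcal O$
\[
v_i(y)=\lim_{r\downarrow0}\ \sup\{w_i(\gamma):|\pi_i(\gamma)-y|<r\}.
\]
These functions are finite and upper semicontinuous. They satisfy $w_i\le v_i\circ\pi_i$
and $v_i(\sigma,x)\le C-|x|^6$.

Test functions for $v_i$ can be lifted to $w_i$. Suppose that $f\in C^2_b$ and that $v_i-f$
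has a unique maximum point $y$. Then $\sup(w_i-f\circ\pi_i)=(v_i-f)(y)$. Lemma~\ref{bp} gives
a maximizing sequence $(\eta^j)$ for $w_i-f\circ\pi_i$, together with elements of
$\cJ w_i(\eta^j)$ within $1/j$ of $\D(f\circ\pi_i)(\eta^j)$. The points $\pi_i(\eta^j)$ form a
bounded maximizing sequence for $v_i-f$. Hence $\pi_i(\eta^j)\to y$ and
$w_i(\eta^j)\to v_i(y)$.

The function $v_1(y_1)+v_2(y_2)-\frac\alpha2|y_1-y_2|^2$ attains its maximum at some point
$(\hat y_1,\hat y_2)$, and this maximum is at least $\Delta_n(\xi^1,\xi^2)=0$. Write
$\alpha(\hat y_1-\hat y_2)=(\sigma_n,p_n)\in\R\times H_N$. Apply Lemma~\ref{sums}, and let
$S_{i,n}$ be the $H_N$-blocks of the resulting matrices. They satisfy \eqref{matrix} as
operators on $H$.

Lift the functions $f_i^k$ as above, taking $k$ large and then $j$ large. The lifted paths
stay bounded by \eqref{strict}. In view of (E2), we obtain paths $\gamma^{i,n}$ with
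\[
\Delta_n(\gamma^{1,n},\gamma^{2,n})\ge-1/n,\qquad|\pi_i(\gamma^{i,n})-\hat y_i|\le1/n,
\]
and jets $(a_i^n,p_i^n,S_i^n)\in\cJ w_i(\gamma^{i,n})$ within $1/n$ of
\[
\Big(\pm\big[n\sigma_n+(A^*p_n,z_i(\gamma^{i,n}))\big],\ \pm p_n,\ S_{i,n}\Big).
\]

Finally let $n\to\infty$. By \eqref{conv}, $\gamma^{i,n}\to\xi^i$. So
$z_i(\gamma^{i,n})\to0$, and therefore $p_n\to0$. The terms $\pm n\sigma_n$ cancel and $A^*$
is bounded on $H_N$, so $a_1^n+a_2^n\to0$. The bounded matrices $S_{i,n}$ converge along a
subsequence, and their limits satisfy \eqref{matrix}.
\end{proof}

\end{document}
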